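# Consistent instantaneous projective measurements in a relativistic scalar field act only on pointlike detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin showed that Gaussian projective measurements on pointlike detectors coupled to a scalar field give consistent results in different reference frames. We prove a converse and obtain a classification. Consider any instantaneous projective measurement, with finitely or countably many outcomes, on a bounded region containing a real scalar field and finitely many pointlike detectors. It is consistent with relativity if and only if it acts on the detectors alone and carries no signal between them. In particular, no nontrivial field observable in a bounded region admits an instantaneous ideal measurement. The result holds in every dimension and assumes no Gaussian form, smoothness or finite energy of the projections. It depends only on the local algebras of a time-slice, so it also covers the interacting $P(\phi)_2$ theories and the Raine–Sciama–Grove model with detectors at rest.

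## 1. Introduction

A projective measurement collapses the quantum state on a whole time-slice, and different observers use different slices. Hellwig and Kraus [1] and Aharonov and Albert [2] analyzed how such descriptions can be reconciled. Lin [3] studied the Raine–Sciama–Grove (RSG) model [4], in which pointlike oscillators interact continuously with a scalar field. He found that Gaussian states collapsed by measurements on the oscillators in different frames agree on a common final slice, and he outlined an extension to nonlinear theories. Measurements through probes have since been given general causal formulations [5, 6].

These results give sufficient conditions for consistency. Is it necessary to measure the detectors only? Or can some observable of the field, perhaps a very irregular one, also be measured projectively at an instant?

Sorkin [7] showed that certain ideal measurements on a time-slice transmit signals faster than light, and raised the question of which observables escape this. For separated quantum systems some nonlocal observables do escape it [2, 8, 9]. For fields, the known obstructions concern particular observables: non-Abelian Wilson loops [10], particle numbers of modes [11], and products of smeared fields [12]. The closest result is that of Albertini and Jubb [13]. They proved that ideal measurements of a smeared scalar field are acausal at any resolution, and left open the case of other local operators. More recently, Mandrysch, Simmons and Navascués [14] characterized the causal instruments whose Kraus operators are finite combinations of Weyl operators.

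Here we answer the question for all instantaneous projective measurements in bounded regions. The difficulty is that a projection in a local algebra need not preserve the domain of any field operator, so we cannot expand it in fields or differentiate it. All our arguments apply the measurement to bounded operators only.

In Section 2 we formulate consistency. In Section 3 we describe the detector-field system, state the theorem and collect some Gaussian estimates. We prove in Section 4 that a consistent measurement leaves the field amplitude undisturbed, and in Section 5 that it leaves the field momentum undisturbed. Section 6 discusses the result and its limits. Appendix A verifies that the RSG model is covered, and Appendix B gives a weaker result for general field theories.

## 2. Measurements in alternative frames

Let $\mathfrak A_t(O)$ be the von Neumann algebra of Heisenberg observables in a bounded open set $O\subset\mathbb R^d$ at time $t$, and write $\mathfrak A=\mathfrak A_0$. Algebras of disjoint regions commute at equal times. Finite propagation speed means
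$$\mathfrak A_t(O)\subset\mathfrak A_s(O^{|t-s|}),\tag{1}$$
where $O^r$ is the $r$-neighborhood of $O$.

A projective measurement at $t=0$ is a finite or countable family of mutually orthogonal projections $P_k$ with sum $1$. Outcome $k$ collapses a state $\varrho$ to $P_k\varrho P_k$, up to normalization. If the outcome is ignored, a later observable $B$ is replaced by
$$\mathcal E(B)=\sum_kP_kBP_k .$$
The map $\mathcal E$ is a normal conditional expectation onto the commutant of the $P_k$. It is strongly continuous on bounded sets, because $\|\mathcal E(B)v\|^2\le\sum_k\|BP_kv\|^2$.

Suppose Alice applies a unitary $A\in\mathfrak A_{-s}(R_1)$ before the measurement and Bob reads $B\in\mathfrak A_t(R_2)$ after it, with $\operatorname{dist}(R_1,R_2)>s+t$. An observer using the $t$-slices predicts $\langle A^*\mathcal E(B)A\rangle$ for Bob. There is also a spacelike slice, in general a wavy one as in [3], that passes after Bob's readout and before Alice's operation. For an observer using that slice, Bob's result cannot depend on $A$. The two observers can agree for all states only if $\mathcal E(B)$ commutes with $A$. This is Sorkin's no-signalling condition. As in [14], regions may have several components.

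We therefore call the measurement **consistent** if
$$[\mathcal E(\mathfrak A(O_2)),\mathfrak A(O_1)]=0\quad\text{whenever }\overline{O_1}\cap\overline{O_2}=\emptyset .\tag{C}$$
This is equivalent to Sorkin's condition for all $s,t>0$. Indeed, by (1), (C) applied to $R_1^s$ and $R_2^t$ gives that condition. Conversely, if $O_1,O_2$ are a distance $L$ apart, choose $s=t<L/4$ and $R_j=O_j^s$. Then (1) gives $\mathfrak A(O_1)\subset\mathfrak A_{-s}(R_1)$ and $\mathfrak A(O_2)\subset\mathfrak A_t(R_2)$.

Measurements on individual pointlike detectors are also consistent in the sense of [3], by the argument of [1]. Projections at spacelike separated events commute by (1). The time orders assigned by two slicings differ by exchanges of adjacent spacelike separated events. So the ordered product of projections, and with it the final state, is the same in both slicings. Our task is the converse.

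## 3. Detectors in a quantum field

### 3.1. The system and the main result

Let $\omega=(m^2-\nabla^2)^{1/2}$, with $m>0$ if $d=1$ and $m\ge0$ if $d\ge2$. Let $G$ be the kernel of $(2\omega)^{-1}$, and let $\mathfrak h$ be the real Hilbert space of distributions with inner product
$$\langle u,u'\rangle=\iint u(x)G(x-y)u'(y)\,dx\,dy.$$
In the Schrödinger picture the Fock space is $L^2(\mu)$, where $\mu$ is the centered Gaussian measure with covariance $G$. We write $\mu(F)$ for expectations.

For real test functions $f,g$ put $V(f)=e^{i\phi(f)}$ and $U(g)=e^{i\pi(g)}$, so that
$$U(g)F(\phi)U(g)^*=F(\phi+g).$$
The $V(f)$ generate the maximal abelian algebra $\mathcal M=L^\infty(\mu)$.

There are $N\ge0$ detectors at distinct points $z_a$, with arbitrary separable Hilbert spaces $H_a$. Put $H_{\rm det}=\bigotimes_aH_a$ and $D=\mathbb R^d\setminus\{z_1,\dots,z_N\}$. The algebra $\mathfrak A(O)$ acts on $H_{\rm det}\otimes L^2(\mu)$. It is generated by the $V(f),U(g)$ with supports in $O$ and by the operators of the detectors in $O$.

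**Theorem.** *Let $(P_k)$ be a projective measurement on $H_{\rm det}\otimes L^2(\mu)$. Suppose there is an open ball $B_0$ such that every $P_k$ commutes with $V(f)$ for all $f\in C_c^\infty(B_0)$. Then the measurement is consistent if and only if*
$$P_k=p_k\otimes1,$$
*where $(p_k)$ is a projective measurement on $H_{\rm det}$ and the map $b\mapsto\sum_kp_kbp_k$ preserves the algebra of every subset of the detectors.*

The hypothesis holds whenever the $P_k$ lie in $\mathfrak A(K)$ for a bounded region $K$. In that case the theorem involves only algebras of bounded regions, so it holds in every representation that is locally normal to the one above. This includes the $P(\phi)_2$ theories, whose dynamics acts on these algebras with property (1) and whose vacua are locally Fock [15]. It also includes the RSG model (Appendix A).

For $P_k=p_k\otimes1$, the map $\mathcal E$ acts only on the detector factor. Condition (C) is then equivalent to the stated condition on $(p_k)$, as one sees by taking $O_1,O_2$ to be unions of small balls around complementary sets of detectors. It remains to show that (C) forces $P_k=p_k\otimes1$.

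### 3.2. The field in a small ball

We use the Wiener chaos expansion, the Cameron–Martin theorem and the Feldman–Hájek theorem [16]. The norm dual to that of $\mathfrak h$ satisfies
$$\|g\|_*^2=2\int g\,\omega g\le C\|g\|_{L^2}\|g\|_{H^1}.\tag{2}$$
The vectors $e_f=\exp(\phi(f)-\|f\|^2/2)$, $f\in C_c^\infty$, span a dense subspace of $L^2(\mu)$ and of $L^1(\mu)$.

For a closed set $S$, let $\mathfrak h(S)$ consist of the elements of $\mathfrak h$ supported in $S$. We say that $F(\phi)$ is *localized in $S$* if it is measurable with respect to the variables $\phi(u)$, $u\in\mathfrak h(S)$. We need the following standard fact:

(L) If $F\in L^2(\mu)$ is invariant under shifts by all $g\in C_c^\infty(\mathbb R^d\setminus S)$, then $F$ is localized in $S$.

Indeed, by the Cameron–Martin theorem $\mu(Fe_u)$ is unchanged under $u\mapsto u+2\omega g$. The orthogonal complement of these vectors $2\omega g$ is $\mathfrak h(S)$. So $\mu(Fe_u)$ depends only on the projection of $u$ onto $\mathfrak h(S)$, which proves (L).

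Let $B_x$ be the closed ball of small radius $\ell$ about $x$. Fix a smooth $\rho\ge0$ of integral one supported in the unit ball, and put
$$\rho_x(y)=\ell^{-d}\rho\big((y-x)/\ell\big),\qquad \sigma=\|\rho_x\|,\qquad \varepsilon=5\ell+\sigma\ell^{(d+1)/2}.$$
The kernel $G$ is positive, radial and decreasing, and $|\nabla^jG(y)|\le C|y|^{1-d-j}$ for $j=1,2$. Both $G(\ell)$ and $\sigma^2$ are comparable to $\ell^{1-d}$ if $d\ge2$, and to $\log(1/\ell)$ if $d=1$. Hence $\sigma\to\infty$, $\varepsilon\to0$ and $\sigma^2\varepsilon^d\to0$ as $\ell\to0$.

If $F\in L^2(\mu)$ is real and localized in $B_x$, its first chaos component is $\phi(u_F)$ with $u_F\in\mathfrak h(B_x)$. Define its *charge* by
$$q(F)=\sigma\int u_F .$$

**Lemma 1.** *Let $F,F'$ be real, localized in $B_x,B_{x'}$, and of $L^2$ norm at most one. The following hold as $\ell\to0$, uniformly in $x,x',F,F'$.*

*(a) We have $q(F)=O(1)$. If $r=|x-x'|\ge\varepsilon$, put $\theta=G(r)/\sigma^2$ and $\delta=\varepsilon r^{-d}/\sigma^2$. Then*
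$$\operatorname{Cov}_\mu(F,F')=O(\theta+\delta),\qquad 
\operatorname{Cov}_\mu(F,F')=\theta\,q(F)q(F')+O\big(\delta+(\theta+\delta)^2\big).$$

*(b) For fixed $f\in C_c^\infty$,*
$$\operatorname{Cov}_\mu(F,e_f)=\sigma^{-1}q(F)\,(G*f)(x)+O\big(\ell^{(d+1)/2}+\sigma^{-2}\big).$$

*(c) For a fixed probability measure $\nu\ll\mu$ and $|F|\le1$, we have $\nu(F)-\mu(F)\to0$.*

*Proof.* Let $u\in\mathfrak h(B_x)$ have norm at most one, and let $w$ be smooth near the ball of radius $2\ell$ about $x$. We claim
$$\Big|\int u\Big|\le\frac C\sigma,\qquad
\Big|\int uw-w(x)\int u\Big|\le C\ell^{(d+1)/2}\sup_{|y-x|\le2\ell}|\nabla w|.\tag{3}$$
Take a cutoff $\chi$ of scale $\ell$ that equals one near $B_x$. Applying (2) to $\chi(w-w(x))$ gives the second bound. Applying it to $\chi$ gives the first when $d\ge2$.

For $d=1$, use instead
$$\chi(y)=\min\{1,\ \log_+(1/|y-x|)/\log(1/2\ell)\}.$$
The same formula on $\mathbb R^2$ defines a function with squared $H^1$ norm $O(1/\log(1/\ell))$. The trace theorem then gives $\|\chi\|_*\le C/\sigma$.

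For (a), let $u'\in\mathfrak h(B_{x'})$ have norm at most one, and put $w=G*u'$. Apply (3) to $u'$ with the test functions $G(y-\cdot)$ and $\nabla G(y-\cdot)$. Since $r\ge\varepsilon$, we get
$$w(x)=G(r)\int u'+O(\ell^{(d+1)/2}r^{-d}),\qquad \sup_{|y-x|\le2\ell}|\nabla w|\le C\sigma^{-1}r^{-d}.$$
Applying (3) to $u$ now gives
$$\langle u,u'\rangle=G(r)\int u\int u'+O(\delta).$$
Thus the supremum $t\le1$ of $|\langle u,u'\rangle|$ over such pairs is $O(\theta+\delta)$. The $n$th chaos components contribute at most $t^n\|F_n\|\|F'_n\|$ to the covariance, as in Gebelein's inequality. Summing over $n\ge1$ and over $n\ge2$ proves (a).

For (b), the function $G*f$ and its gradient are bounded. By (3), the projection of $f$ onto $\mathfrak h(B_x)$ has norm $O(1/\sigma)$. So the chaos components with $n\ge2$ contribute $O(\sigma^{-2})$. The first contributes $\int u_F(G*f)$, which (3) evaluates.

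By (b), $\operatorname{Cov}_\mu(F,e_f)\to0$ uniformly. Approximating $d\nu/d\mu$ in $L^1$ by combinations of the $e_f$ gives (c). ∎

Part (c) is a form of the familiar fact that normal states agree asymptotically on shrinking regions [17].

## 4. The field amplitude

From now on the measurement satisfies (C) and the hypothesis of the theorem. We identify $\mathcal M$ with $1\otimes\mathcal M$.

**Lemma 2.** *$\mathcal E(\mathcal M)\subset\mathcal M$.*

*Proof.* Let $f,f'\in C_c^\infty(D)$. Choose smooth $\mathbb Z^d$-periodic functions $\chi,\chi'$ with mean one and disjoint supports. Put
$$f_n(x)=\chi(nx)f(x),\qquad f_n'(x)=\chi'(nx)f'(x).$$
These converge weakly in $L^2$ to $f$ and $f'$, and their supports stay in a fixed compact set. They therefore converge in the norm of $\mathfrak h$: their Fourier transforms converge boundedly and pointwise, and the frequencies above $R$ contribute $O(1/R)$ to the squared norm.

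The supports of $f_n$ and $f_n'$ are disjoint, so (C) gives $[\mathcal E(V(f_n)),V(f_n')]=0$. Taking strong limits,
$$[\mathcal E(V(f)),V(f')]=0,$$
even when the supports of $f$ and $f'$ overlap. By (C), $\mathcal E(V(f))$ also commutes with all detector operators.

Since $C_c^\infty(D)$ is dense in $\mathfrak h$ and $\mathcal M$ is maximal abelian on $L^2(\mu)$, it follows that $\mathcal E(V(f))\in\mathcal M$. Normality of $\mathcal E$ completes the proof. ∎

Thus $\mathcal E$ restricts to a conditional expectation of $\mathcal M$ onto the von Neumann subalgebra $\mathcal N=\mathcal M\cap\{P_k\}'$. The normal state $\nu=\mu\circ\mathcal E$ on $\mathcal M$ is a probability measure with $\nu\ll\mu$.

**Lemma 3.** *$\mathcal N=\mathcal M$.*

*Proof.* Put
$$s_x=\sin\big(\phi(\rho_x)/\sigma\big),\qquad b_x=\mathcal E(s_x).$$
Both are real and bounded by one. By (C) and (L), $b_x$ is localized in $B_x$. Since $q(s_x)=e^{-1/2}$, we define
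$$c_x=e^{1/2}q(b_x).$$
Then $c_x=1$ whenever $B_x\subset B_0$. We first propagate this to all of space, and then recover the field from the $b_x$.

*Step 1: $\sup_x|c_x-1|\to0$ as $\ell\to0$.* Fix a small $\theta>0$ and define $r=r(\ell)$ by $G(r)=\theta\sigma^2$. Then $r\to0$.

If $d\ge2$, both $\ell/r$ and $\delta/\theta$ are comparable to $\theta^{1/(d-1)}$. If $d=1$, then $r\ge\sqrt\ell$ for small $\theta$, and $\delta/\theta\to0$. In either case, for small $\ell$ we have $r\ge\varepsilon$ and $\delta/\theta\le C\theta^{1/d}$.

Let $|x-x'|=r$. Because $\mathcal E(b_xs_{x'})=b_xb_{x'}$ and $\nu\circ\mathcal E=\nu$, we have the exact identity
$$\operatorname{Cov}_\nu(b_x,s_{x'})=\operatorname{Cov}_\nu(b_x,b_{x'}).$$
All these functions are localized in a ball of radius $2r$. By Lemma 1(c), replacing $\nu$ by $\mu$ produces an error $o(1)$, uniformly in $x$. We evaluate both sides by Lemma 1(a) and divide by $\theta$. For all sufficiently small $\ell$ this gives
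$$|c_x|\,|1-c_{x'}|\le\eta,\qquad \eta=C'\theta^{1/d},\tag{4}$$
with $C'$ independent of $\theta$.

Take $\theta$ so small that $\eta\le1/4$. If $c_x\ge1/2$, then (4) gives $|1-c_{x'}|\le2\eta$, and hence $c_{x'}\ge1/2$. So the error does not accumulate along a chain of steps of length $r$. Every point can be reached by such a chain from a point within distance $r$ of the center of $B_0$, where $c=1$. Thus $\sup_x|c_x-1|\le2\eta$ for small $\ell$. Since $\theta$ was arbitrary, the claim follows.

*Step 2: recovering $\phi(f)$.* For $f\in C_c^\infty$ define
$$S_\ell=e^{1/2}\sigma\int f(x)\big(b_x-\mu(b_x)\big)\,dx\ \in\mathcal N .$$
Use the first bound of Lemma 1(a) for $|x-x'|\ge\varepsilon$, and the trivial bound otherwise. With $R$ the diameter of $\operatorname{supp}f$,
$$\mu(S_\ell^2)\le C_f\Big(\sigma^2\varepsilon^d+\int_{\varepsilon\le|y|\le R}\big(G(y)+\varepsilon|y|^{-d}\big)dy\Big)=O(1).$$
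For $f'\in C_c^\infty$, Lemma 1(b) and Step 1 give
$$\mu(S_\ell e_{f'})=\int f(x)c_x(G*f')(x)\,dx+O(\varepsilon+\sigma^{-1})\longrightarrow\langle f,f'\rangle=\mu(\phi(f)e_{f'}).$$
Hence $S_\ell\to\phi(f)$ weakly in $L^2(\mu)$. The $L^2$ closure of $\mathcal N$ is weakly closed, so $\phi(f)$ is measurable with respect to the $\sigma$-algebra of $\mathcal N$. Therefore $V(f)\in\mathcal N$ for every $f$. ∎

## 5. The field momentum

By Lemma 3 each $P_k$ commutes with $\mathcal M$. It is therefore a measurable function $P_k(\phi)$ whose values are projections on $H_{\rm det}$. We must show that these functions are constant.

For $g\in C_c^\infty(D)$,
$$\mathcal E(U(g))=\sum_kP_k(\phi)P_k(\phi+g)\;U(g).$$
By (C) this operator commutes with the detectors. So the sum is almost surely a scalar, which we call $\lambda_g(\phi)$. Multiplying it by $P_k(\phi)$ on the left, or by $P_k(\phi+g)$ on the right, gives
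$$\lambda_gP_k(\phi)=P_k(\phi)P_k(\phi+g)=\lambda_gP_k(\phi+g).$$
Thus either $\lambda_g=0$, or $\lambda_g=1$ and $P_k(\phi+g)=P_k(\phi)$ for all $k$. Condition (C) also shows that $\lambda_g$ is invariant under shifts supported away from $\operatorname{supp}g$.

Fix a unit vector $v\in H_{\rm det}$, and let $\Psi(\phi)=(P_k(\phi)v)_k$. This is a unit vector in $\bigoplus_kH_{\rm det}$, and $\langle\Psi(\phi),\Psi(\phi+g)\rangle=\lambda_g(\phi)$. The next lemma therefore applies.

**Lemma 4.** *Let $\Psi(\phi)$ be a measurable unit vector in a separable Hilbert space. Suppose that for each $g,g'\in C_c^\infty(D)$, almost surely,*

1. *$\lambda_g(\phi)=\langle\Psi(\phi),\Psi(\phi+g)\rangle$ is $0$ or $1$;*
2. *$\lambda_g(\phi+g')=\lambda_g(\phi)$ if $g$ and $g'$ have disjoint supports.*

*Then $\Psi(\phi+g)=\Psi(\phi)$ almost surely, for every $g\in C_c^\infty(D)$.*

We will connect $\phi$ to $\phi+g$ by local moves, none of which changes $\Psi$. We use the Lovász local lemma [18] in the following form. Suppose each of finitely many events is independent of the collection of all but at most $M-1$ of the others, and has probability at most $1/(eM)$. Then with positive probability none of them occurs.

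*Proof. Step 1: separating local noise from the field.* Fix $g$. Choose $\chi\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. For $\ell\le1$ and $i\in\mathbb Z^d$, put
$$h_i(x)=g(x)\chi(x/\ell-i).$$
We keep only the finitely many nonzero $h_i$, whose sum is $g$. Call $j$ a *neighbor* of $i$ if $|i-j|_\infty\le1$. If $i$ and $j$ are not neighbors, $h_i$ and $h_j$ have disjoint supports.

By (2), $\|\sum_ia_ih_i\|_*^2\le C_0\sum_ia_i^2$, with $C_0$ independent of $\ell$. By duality,
$$\sum_i\Big(\int fh_i\Big)^2\le C_0\|f\|^2 .$$
Set $\kappa=(2C_0)^{-1/2}$. We may then realize the field with law $\mu$ as
$$\phi=\psi+\kappa\sum_i\xi_ih_i .\tag{5}$$
Here the $\xi_i$ are independent standard Gaussians, and $\psi$ is an independent Gaussian field with covariance
$$\|f\|^2-\kappa^2\sum_i\Big(\int fh_i\Big)^2\ \ge\ \tfrac12\|f\|^2 .$$

This covariance is a nondegenerate finite-rank perturbation of that of $\mu$. So the law of $\psi$, and of each smooth compactly supported shift of $\psi$, is equivalent to $\mu$. By Fubini's theorem, hypotheses 1 and 2 remain valid almost surely for the random shifts used below.

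Write $\Psi[\xi]$ for the value of $\Psi$ at (5). With $a=1/\kappa$ added to every coordinate,
$$\Psi(\phi+g)=\Psi[\xi+a].$$
The constant $a$ does not depend on $\ell$.

*Step 2: resampling the noise rarely changes $\Psi$.* Let $\zeta$ be an independent copy of $\xi$. For a set $A$ of sites, let $\xi^A$ equal $\zeta$ on $A$ and $\xi$ elsewhere. We claim
$$\beta_\ell:=\max_{A,A'}\Pr\big(\Psi[\xi^A]\ne\Psi[\xi^{A'}]\big)\longrightarrow0.\tag{6}$$
By hypothesis 1, this probability is half the mean of $\|\Psi[\xi^A]-\Psi[\xi^{A'}]\|^2$. Both fields have law $\mu$. For fixed $f\in C_c^\infty$, their values on $f$ differ in mean square by at most
$$2\kappa^2\sum_i\Big(\int fh_i\Big)^2=O(\ell^d).$$
Approximating $\Psi$ in $L^2(\mu)$ by a Lipschitz function of finitely many $\phi(f)$ proves (6).

*Step 3: usually no local move changes $\Psi$.* Color the sites by $i\bmod2$, and order the $2^d$ colors. Distinct sites of the same color are not neighbors. Pass from $\xi$ to $\zeta$ by replacing coordinates one at a time, color by color.

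Let $F_i(\xi,\zeta)$ be the event that $\Psi$ changes when coordinate $i$ is replaced. By hypothesis 2, up to a null set, $F_i$ depends only on $\psi$ and on the $\xi_j,\zeta_j$ with $j$ a neighbor of $i$. We fix such a version. In particular, $F_i$ does not depend on which other sites of its own color have already been replaced. If no $F_i$ occurs, then $\Psi[\xi]=\Psi[\zeta]$.

Fix a color. Let $A_0$ be the set of sites of earlier colors, and let $A$ be a uniformly random subset of the sites of the fixed color. If $F_i$ occurs at a site of this color, then adding $i$ to $A$, or removing it, always changes $\Psi[\xi^{A_0\cup A}]$. So for at least half of the choices of $A$, this vector differs from $\Psi[\xi^{A_0}]$. Summing over colors gives
$$\Pr\Big(\bigcup_iF_i(\xi,\zeta)\Big)\le2^{d+1}\beta_\ell\longrightarrow0.\tag{7}$$
The function $\Psi(\cdot+g)$ satisfies the same hypotheses as $\Psi$. Hence also
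$$\Pr\Big(\bigcup_iF_i(\xi+a,\zeta+a)\Big)\longrightarrow0.\tag{8}$$

*Step 4: a common intermediate configuration.* Choose $p>0$, independent of $\ell$, such that
$$p+\big(p\,e^{3^da^2}\big)^{1/2}\le\frac1{5^de}.$$
Write $\Pr_\zeta$ for probability over $\zeta$ at fixed $(\psi,\xi)$. Call $(\psi,\xi)$ *good* if, for every $i$,
$$\Pr\nolimits_\zeta F_i(\xi,\zeta)\le p\qquad\text{and}\qquad \Pr\nolimits_\zeta F_i(\xi+a,\zeta+a)\le p .$$
By (7), (8) and Markov's inequality, $(\psi,\xi)$ is good with probability tending to one.

Fix a good pair. Each $F_i$ involves at most $3^d$ coordinates of $\zeta$. Shifting these by $a$ gives a Gaussian likelihood ratio with second moment at most $e^{3^da^2}$. The Cauchy–Schwarz inequality therefore gives
$$\Pr\nolimits_\zeta F_i(\xi+a,\zeta)\le\big(p\,e^{3^da^2}\big)^{1/2}.$$
So each event $F_i(\xi,\zeta)\cup F_i(\xi+a,\zeta)$ has probability at most $1/(5^de)$. It is independent of the collection of such events at sites $j$ with $|i-j|_\infty\ge3$.

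By the local lemma with $M=5^d$, there is a set of $\zeta$ of positive measure on which none of these events occurs. For almost every good pair, and almost every $\zeta$ in this set,
$$\Psi[\xi]=\Psi[\zeta]=\Psi[\xi+a].$$
Thus the probability that $\Psi(\phi+g)\ne\Psi(\phi)$ is at most the probability that $(\psi,\xi)$ is not good. The former does not depend on $\ell$, and the latter tends to zero. ∎

*Proof of the theorem.* Lemma 4 gives $\lambda_g=1$, so $P_k(\phi+g)=P_k(\phi)$ for all $g\in C_c^\infty(D)$. By (L), every matrix element of $P_k(\phi)$ is localized in the finite set $\{z_1,\dots,z_N\}$. No nonzero element of $\mathfrak h$ has finite support, because $\int d^dk/\omega(k)$ diverges at large $k$. Hence the matrix elements are constant, and $P_k=p_k\otimes1$. The remaining assertions were proved in Section 3.1. ∎

## 6. Summary and Discussion

Instantaneous projective measurements in a bounded region are consistent exactly when they act only on the pointlike detectors and do not signal between them.

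- With no detector, only the trivial measurement is consistent.
- With one detector, the consistent measurements are precisely those on that detector. The restriction adopted in [3] is therefore necessary.
- With several detectors, the problem reduces to the quantum-mechanical one of [2, 8, 9]. Access to the field allows no further consistent projective measurement.

Two hypotheses cannot be dropped. First, some ball must be left undisturbed. The global parity $(-1)^{\hat N}$, where $\hat N$ is the particle number, preserves every local algebra, so its measurement satisfies (C). Second, the measurement must be projective, since Gaussian unsharp measurements of smeared fields are causal [12, 19].

The theorem also gives a rigorous version of the objection of Landau and Peierls [20] to instantaneous measurements. Take any projective measurement in a bounded region that acts nontrivially on the field. Condition (C) then fails for two regions at some distance $L>0$. By Section 2, Alice at time $-\tau$ can signal to a spacelike separated Bob at time $\tau$ for every $0<\tau<L/4$. So no causal process confined to $|t|<\tau$ has $\mathcal E$ as its net effect relative to the undisturbed dynamics. **Every such ideal measurement has a strictly positive minimal duration.**

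This duration depends on the measurement. We have not shown that all ideal field measurements of finite duration are acausal. Albertini and Jubb [13] treat finite duration for smeared fields, whereas our theorem treats all observables in the instantaneous case. For $d\ge2$, a pointlike coupling requires renormalization, and the theorem applies to the coupled system only if its local algebras are those of Section 3.1.

## Appendix A. The RSG model

We check that RSG detectors at rest in $1+1$ dimensions have the assumed structure at all times. The field is massless. We represent its Cauchy data in the Fock space of reference mass one, and take any locally normal initial state.

The corresponding classical phase space is
$$\mathcal X=\mathbb R^{2N}\oplus H^{1/2}(\mathbb R)\oplus H^{-1/2}(\mathbb R).$$
By Shale's theorem [21], a bounded invertible symplectic map on $\mathcal X$ that differs from the identity by a Hilbert–Schmidt operator is unitarily implemented. On a bounded interval, an embedding of Sobolev spaces that gains more than half a derivative is Hilbert–Schmidt.

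Let $T_t$ be the free massless flow with the detectors frozen. In a given bounded spacetime region it agrees with the flow of squared mass $1-\chi(x)$, where $\chi\in C_c^\infty$ equals one on a large interval. By Duhamel's formula, this flow differs from the unit-mass flow by a bounded map into data in $H^{3/2}\oplus H^{1/2}$ with fixed bounded support. That map is Hilbert–Schmidt on $\mathcal X$. So $T_t$ is locally unitarily implemented.

The RSG flow $R_t$, with coupling $\lambda$, solves
$$\dot Q_a=P_a-\lambda\phi(t,z_a),\qquad \dot P_a=-\omega_a^2Q_a,\qquad(\partial_t^2-\partial_x^2)\phi=\lambda\sum_a\dot Q_a\,\delta(x-z_a).$$
For $t\ge0$ we have $\phi=\phi_0+\phi_{\rm s}$, where $\phi_0$ is the free solution and
$$\phi_{\rm s}(t,x)=\frac\lambda2\sum_a\Big[Q_a\big((t-|x-z_a|)_+\big)-Q_a(0)\Big].$$
Negative times are treated in the same way.

D'Alembert's formula bounds $\phi_0(\cdot,z_a)$ in $H^{1/2}([0,t])$ by the $\mathcal X$ norm of the data. The linear delay equations for the detectors then bound $Q_a$ in $H^1$, and hence $\dot Q_a$ in $H^{1/2}$. Extension by zero is bounded from $H^{1/2}([0,t])$ to $H^{1/4}(\mathbb R)$. Thus $(\phi_{\rm s},\partial_t\phi_{\rm s})$ is bounded in $H^{5/4}\oplus H^{1/4}$ and has fixed bounded support.

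It follows that $T_{-t}R_t-1$ is Hilbert–Schmidt. So $R_t$ is locally unitarily implemented, and the formulas above show that it obeys (1). The theorem therefore applies on every time-slice, at any coupling strength.

## Appendix B. Measurements in other interacting theories

For a general field theory, the quantum Zeno effect [22] gives the same obstruction under a regularity assumption.

Let $\mathfrak A(O)$ be a net of von Neumann algebras on a time-slice. Assume that disjoint regions commute, that the net generates a factor, and that it is covariant under spatial translations $\tau_y$. Let the $P_k$ lie in $\mathfrak A(K)$ for a ball $K$. Suppose $\mathcal E(\mathfrak A(O))\subset\mathfrak A(O)$ for every ball $O$, which follows from (C) when Haag duality holds.

**Proposition.** *If $\|\tau_y(P_k)-P_k\|=o(|y|^{1/2})$ as $y\to0$, then $P_k$ is $0$ or $1$.*

*Proof.* Put $\Delta=\tau_y(P_k)-P_k$. Expanding $\Delta^2$ gives
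$$\mathcal E\tau_y(P_k)-P_k=\sum_{j\ne k}P_j\Delta^2P_j-P_k\Delta^2P_k .$$
The right side has norm at most $\|\Delta\|^2=o(|y|)$. Since $\mathcal E\tau_y$ is a contraction, for every fixed vector $b$,
$$\big\|(\mathcal E\tau_{b/n})^n(P_k)-P_k\big\|\le n\cdot o(1/n)\longrightarrow0 .$$
Each application of $\mathcal E\tau_{b/n}$ moves the localization region by $b/n$. So $(\mathcal E\tau_{b/n})^n(P_k)\in\mathfrak A(K+b)$, and hence $P_k\in\mathfrak A(K+b)$ for every $b$. Taking $b$ large shows that $P_k$ commutes with each local algebra. It is therefore a scalar. ∎
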